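\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\E}{\mathsf E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\loc}[2]{\langle #1\rangle_{#2}}

\title[Littlewood--Paley theory without doubling]{Littlewood--Paley decompositions and interpolation of variable Sobolev, Besov, and Triebel--Lizorkin spaces on arbitrary metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The structure theory of Haj{\l}asz--Besov and Haj{\l}asz--Triebel--Lizorkin spaces has so far rested on a doubling measure. We show that doubling is not needed. We prove a Littlewood--Paley characterization of the spaces $M^{s(\cdot)}_{p(\cdot),q(\cdot)}$ and $N^{s(\cdot)}_{p(\cdot),q(\cdot)}$, $0<s^-\le s^+<1$, on every metric measure space and for merely measurable exponents. In the same generality, the Besov spaces are the real interpolation spaces between $L^{p(\cdot)}$ and $M^{1,p(\cdot)}$, and Lipschitz functions are dense when $q$ is bounded. We then determine the real and complex interpolation spaces of two Triebel--Lizorkin spaces, or of two Besov spaces. For constant exponents this requires no hypothesis on the underlying space, and the constants do not depend on it. For log-H\"older exponents it suffices that the measure be finite and lower Ahlfors regular, and none of these three conditions can be omitted. The decomposition is nonlinear, and we show that linear smoothing operators need not exist, even on compact lower Ahlfors regular spaces.
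\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Littlewood--Paley decomposition writes a function as a sum of smooth pieces, one for each dyadic scale, and recovers the norm of the function from the sizes of the pieces. On $\mathbb R^n$ this is what makes the Besov and Triebel--Lizorkin spaces into a single theory. Approximation by smooth functions, real and complex interpolation, and most embedding theorems are deduced from it; see \cite{BL,Tri,FJ}. Two extensions of that theory concern us here. One lets the exponents vary from point to point, and the other replaces $\mathbb R^n$ by a metric measure space.

Spaces of variable smoothness and integrability on $\mathbb R^n$ were developed in \cite{DHR,AH10}, and their interpolation spaces were found in \cite{NS,AH14}. These works assume log-H\"older continuity of the exponents. Some such assumption seems natural, because smooth functions need not be dense in $W^{1,p(\cdot)}$ when $p$ is irregular \cite{Zhi}.

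On a metric measure space, smoothness can be defined by the pointwise inequalities of Haj{\l}asz \cite{Haj} and of Koskela, Yang and Zhou \cite{KYZ}. The definitions make sense for every measure, but the structure theory has required a doubling one. This applies to the Littlewood--Paley characterizations in \cite{HMY,KYZ,AWYY} and to the density theorem in \cite{HKT}. It also applies to the two results closest to ours: the real interpolation theorem of Heikkinen, Ihnatsyeva and Tuominen \cite{HIT}, which extends \cite{GKS}, and the complex interpolation theorem of Bonk, Saksman and Soto \cite{BSS}. The proofs use partitions of unity with bounded overlap and maximal inequalities, and neither is available without doubling.

The theory of embeddings has gone further, since it needs only a lower bound for the measure of balls \cite{Haj,AGH,AYY}; see \cite{Mar,ADH} for recent progress. Alvarado, Dymek, G\'orka and Karak \cite{ADGK} carried it over to variable exponents and variable dimension, using spaces modelled on those of \cite{HSZ}, and Dymek \cite{Dym} studied compactness. This leaves a basic question. Without doubling, do the Haj{\l}asz spaces still have the structure of their Euclidean models, or do only the embeddings survive?

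We show that the structure survives, and that for the most part even the lower bound is unnecessary. Put
\[
\loc vk(x):=\sup_{B(x,2^{-k})}|v|+2^{-k}\Lip\bigl(v;B(x,2^{-k})\bigr),
\]
a local analogue of Peetre's maximal function. Theorem~\ref{LP} states that, on every metric measure space and for all measurable exponents with $0<s^-\le s^+<1$,
\[
\|u\|_{M^{s(\cdot)}_{p(\cdot),q(\cdot)}}\approx\inf\Bigl\{\bigl\|\bigl(2^{ks(\cdot)}\loc{v_k}k\bigr)_{k\ge0}\bigr\|_{L^{p(\cdot)}(\ell^{q(\cdot)})}:\ u=\sum_{k\ge0}v_k\Bigr\},
\]
and likewise for Besov spaces. In the same generality we obtain the density of Lipschitz functions (Theorem~\ref{density}) and the formula
\[
\bigl(L^{p(\cdot)},M^{1,p(\cdot)}\bigr)_{\theta,\tau}=N^{\theta}_{p(\cdot),\tau}
\]
(Theorem~\ref{realmeas}). Our main result, Theorem~\ref{main}, treats couples in which all three exponents change. It computes the $K$-functional and all real interpolation spaces, and in the Banach range it gives
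\[
\bigl[M^{s_0}_{p_0,q_0},M^{s_1}_{p_1,q_1}\bigr]_\theta=M^{s}_{p,q},\qquad
\bigl[N^{s_0}_{p_0,q_0},N^{s_1}_{p_1,q_1}\bigr]_\theta=N^{s}_{p,q}\qquad(q<\infty),
\]
with the usual intermediate exponents. For constant exponents the metric measure space is arbitrary. For log-H\"older exponents we assume a finite measure with the lower Ahlfors regularity used in \cite{ADGK}. To our knowledge these results are new even in $\mathbb R^n$ in three respects: they hold on arbitrary open sets, the first group allows discontinuous exponents, and the constants outside the log-H\"older case do not depend on the dimension.

The earlier methods cannot be adapted to this setting. We construct a compact lower Ahlfors regular space that has no linear smoothing operators and on which $N^s_{2,2}$ is not isomorphic to a Hilbert space. We therefore use two nonlinear tools. Lemma~\ref{smooth} replaces convolution by an infimum over discrete chains, a device that we borrow from Semmes and Cheeger \cite{Che} and from Eriksson-Bique \cite{EB}. Lemma~\ref{common} replaces the Fefferman--Stein inequality by a selection principle valid for every measure. Its use of level sets goes back to \cite{Haj}, and the passage to complex interpolation through a factorization of sequences follows Frazier and Jawerth \cite{FJ}.

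Section~\ref{s:prelim} recalls the spaces and puts their norms in a convenient form. Section~\ref{s:LP} proves the decomposition theorem and its consequences for measurable exponents. Section~\ref{s:interp} contains the main interpolation theorem. Section~\ref{s:nec} gives the examples showing that nonlinearity, and our hypotheses on variable exponents, cannot be avoided. Smoothness $1$ appears only as an endpoint in Theorem~\ref{realmeas}, and only that theorem covers couples with one space of each type.

\section{Notation and Preliminaries}\label{s:prelim}

The aim of this section is to express both scales of spaces through one sequence lattice and one kind of pointwise inequality.

\subsection{Notation}
A \emph{metric measure space} is a metric space $(X,d)$ with a Borel measure $\mu$ that is positive and finite on the open balls $B(x,r)$. Thus sets of full measure are dense. Functions are complex-valued, $\Lip(v;B)$ is the Lipschitz constant of $v$ on $B$, and $d(x,\emptyset)=\infty$. An \emph{exponent} is a measurable function $\alpha$ on $X$, with infimum $\alpha^-$ and supremum $\alpha^+$. Unless stated otherwise,
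\begin{equation}\label{range}
0<s^-\le s^+<1,\qquad 0<p^-\le p^+<\infty,\qquad 0<q^-\le q^+\le\infty,
\end{equation}
and $t^{1/\infty}:=1$ for all $t\ge0$. We call $\alpha$ \emph{log-H\"older continuous} if $|\alpha(x)-\alpha(y)|\le c/\log(e+1/d(x,y))$ for some $c$. The measure is \emph{lower Ahlfors $Q(\cdot)$-regular}, for a bounded exponent $Q\ge0$, if $\mu(B(x,r))\ge br^{Q(x)}$ for some $b>0$, all $x\in X$ and all $r\in(0,1]$.

Our notation for interpolation is that of \cite{BL}. We use the equivalence of the $K$- and $J$-methods for quasi-Banach couples \cite[Section 3.11]{BL}. Convergence in any of our spaces implies local convergence in measure, so all couples are compatible. In Sections~\ref{s:prelim} and~\ref{s:LP}, constants depend only on $s^\pm,p^\pm,q^-$ and the interpolation parameters.

\subsection{Mixed Lebesgue sequence spaces}
Let $\|\cdot\|_{p(\cdot)}$ be the Luxemburg quasi-norm of $L^{p(\cdot)}(X)$. For a sequence $h=(h_k)_{k\in\mathbb Z}$ of measurable functions, $\|h\|$ denotes one of two quasi-norms. That of \emph{type $M$} is the quasi-norm $\bigl\|\|(h_k)\|_{\ell^{q(\cdot)}}\bigr\|_{p(\cdot)}$ of $L^{p(\cdot)}(\ell^{q(\cdot)})$. That of \emph{type $N$} is the quasi-norm of $\ell^{q(\cdot)}(L^{p(\cdot)})$ from \cite{AH10}:
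\[
\|h\|:=\inf\Bigl\{t>0:\sum_k\lambda_k(h/t)\le1\Bigr\},\qquad
\lambda_k(h):=\inf\Bigl\{\lambda>0:\int_X|h_k|^p\lambda^{-p/q}\,d\mu\le1\Bigr\}.
\]
For constant $q$ the latter equals $\|(\|h_k\|_{p(\cdot)})_k\|_{\ell^q}$.

A pair $(P,\Gamma)$ of sequences of non-negative measurable functions is \emph{admissible} if $\int P_k\,d\mu\le1$ for all $k$, if $\sum_k\Gamma_k\le1$ everywhere, and if
\[
P_k\text{ does not depend on }k\quad(\text{type }M),\qquad\text{each }\Gamma_k\text{ is constant}\quad(\text{type }N).
\]
This notion does not involve the exponents, and averages of admissible pairs are admissible. Fix a probability density $W>0$, with $W=1/\mu(X)$ if $\mu(X)<\infty$. An admissible pair is \emph{positive} if $P_k\ge W/2$ and $\Gamma_k\ge2^{-|k|}/6$.

\begin{lemma}\label{lattice}
Let $\kappa:=\min\{1,p^-,q^-\}$. The following hold for both types.
\begin{enumerate}[(i)]
\item If $|h_k|\le P_k^{1/p}\Gamma_k^{1/q}$ for an admissible pair, then $\|h\|\le1$. If $\|h\|\le1$, then $|h_k|\le CP_k^{1/p}\Gamma_k^{1/q}$ a.e. for some positive admissible pair.
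\item If $\|h^n\|\le1$, $t_n\ge0$ and $\sum_nt_n=1$, then $\|(\sum_nt_n|h^n|^\kappa)^{1/\kappa}\|\le C$.
\item If $q^+<\infty$, $\|h\|<\infty$, $|h^n_k|\le|h_k|$, and $h_k^n\to0$ a.e. for each $k$, then $\|h^n\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim is immediate from the definitions. Let $\|h\|\le1$. For type $M$ put $H:=\|(h_k)\|_{\ell^{q(\cdot)}}$ and $P_k:=H^p$. Put $\Gamma_k:=(|h_k|/H)^q$ where $q<\infty$ and $0<H<\infty$, and $\Gamma_k:=0$ elsewhere. For type $N$ put $\Gamma_k:=(\lambda_k(h/2)+2^{-|k|})/4$ and $P_k:=|h_k/2|^p(4\Gamma_k)^{-p/q}$. In both cases, average the resulting pair with $(W,2^{-|k|}/3)$.

(ii) For type $M$ this is Minkowski's inequality in $L^{p(\cdot)/\kappa}(\ell^{q(\cdot)/\kappa})$. For type $N$ let $(P^n,\Gamma^n)$ be given by (i), and put
\[
\Gamma_k:=\sum_nt_n\Gamma^n_k,\qquad t_{n,k}:=\frac{t_n}2\Bigl(1+\frac{\Gamma^n_k}{\Gamma_k}\Bigr),\qquad P_k:=\sum_nt_{n,k}P^n_k.
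\]
Then $\sum_nt_{n,k}=1$, so $(P,\Gamma)$ is admissible. Since $\kappa/q\le1$ and $\kappa/p\le1$,
\[
\sum_nt_n(P_k^n)^{\kappa/p}(\Gamma_k^n)^{\kappa/q}\le2\Gamma_k^{\kappa/q}\sum_nt_{n,k}(P^n_k)^{\kappa/p}\le2P_k^{\kappa/p}\Gamma_k^{\kappa/q}.
\]

(iii) For type $M$ apply dominated convergence twice. For type $N$ assume $\|h\|<1$ and let $0<t\le1$. Then $\lambda_k(h^n/t)\le t^{-q^+}\lambda_k(h)$, and $\lambda_k(h^n/t)\to0$ for each $k$. Hence $\sum_k\lambda_k(h^n/t)\to0$.
\end{proof}

By (i), $\|h_k\|_{p(\cdot)}\le C\|h\|$, and the two sides are comparable if $h_k$ is the only non-zero term. By (ii),
\begin{equation}\label{triangle}
\Bigl\|\sum_n|h^n|\Bigr\|^\kappa\le C\sum_n\|h^n\|^\kappa.
\end{equation}
Thus both sequence spaces are complete, and they are normable if $p,q\ge1$.

Let $\E$ be the space of sequences $h=(h_k)_{k\ge0}$, extended by zero to $k<0$, for which $\|h\|_\E:=\|(2^{ks}h_k)_k\|$ is finite. Put
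\[
(\Hh h)_k:=\sum_{j\ge0}\min\{1,2^{j-k}\}\,|h_j|,\qquad k\ge0.
\]
With $\varepsilon:=\min\{s^-,1-s^+\}$ we have $2^{ks}(\Hh h)_k\le\sum_j2^{-\varepsilon|j-k|}2^{js}|h_j|$. Shifts of the index preserve $\|\cdot\|$, so \eqref{triangle} gives
\begin{equation}\label{hardy}
\|\Hh h\|_\E\le C\|h\|_\E.
\end{equation}
In particular, a fixed shift of the index is bounded on $\E$, and $\sum_k|h_k|<\infty$ a.e. for $h\in\E$.

\subsection{Variable exponent Sobolev, Besov, and Triebel--Lizorkin spaces}
We follow \cite{ADGK}. A sequence $(g_k)_{k\in\mathbb Z}$ of non-negative measurable functions is a \emph{vector $s(\cdot)$-gradient} of $u$ if, outside a null set,
\[
|u(x)-u(y)|\le d(x,y)^{s(x)}g_k(x)+d(x,y)^{s(y)}g_k(y)\qquad\text{whenever }2^{-k-1}\le d(x,y)<2^{-k}.
\]
The quasi-norm $\|u\|_{p(\cdot)}+\inf\|(g_k)\|$ defines the Triebel--Lizorkin space $M^{s(\cdot)}_{p(\cdot),q(\cdot)}$ for type $M$, and the Besov space $N^{s(\cdot)}_{p(\cdot),q(\cdot)}$ for type $N$. We write $A$ for either space and $\E$ for the lattice with the same type and exponents. If all $g_k$ equal $g$, then $g$ is a \emph{scalar $s(\cdot)$-gradient}. The quasi-norm $\|u\|_{p(\cdot)}+\inf\|g\|_{p(\cdot)}$ defines the Sobolev space $M^{s(\cdot),p(\cdot)}=M^{s(\cdot)}_{p(\cdot),\infty}$, and here $s\equiv1$ is allowed. All these spaces are complete.

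We call a sequence $\omega=(\omega_k)_{k\ge0}$ of non-negative measurable functions a \emph{majorant} of $u$ if, outside a null set,
\[
|u|\le\omega_0\qquad\text{and}\qquad|u(x)-u(y)|\le\omega_k(x)+\omega_k(y)\quad\text{whenever }d(x,y)<2^{-k}.
\]
For a lattice $\mathsf F$ of sequences, $\Maj(\mathsf F)$ is the space of functions with a majorant in $\mathsf F$, with quasi-norm $\inf\|\omega\|_{\mathsf F}$.

\begin{lemma}\label{major}
We have $A=\Maj(\E)$, with equivalent quasi-norms.
\end{lemma}

\begin{proof}
Given a vector gradient $(g_k)$, put $\omega_k:=\sum_{j\ge k}2^{-js}g_j$ and add $|u|$ to $\omega_0$. This is a majorant, and \eqref{hardy} bounds its quasi-norm. Given a majorant $\omega$, put $g_k:=2^{(k+1)s}\omega_{\max\{k,0\}}$. This is a vector gradient; for $k<0$ use $|u|\le\omega_0$. Since $g_k\le2^{1-|k|s^-}\omega_0$ for $k<0$, inequality \eqref{triangle} gives $\|u\|_{p(\cdot)}+\|(g_k)\|\le C\|\omega\|_\E$.
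\end{proof}

\section{Littlewood--Paley Decompositions for Measurable Exponents}\label{s:LP}

In this section the metric measure space is arbitrary and the exponents are only measurable. This is possible because every estimate is pointwise: the size of a smooth piece on a whole ball is bounded by the value of a majorant at the centre.

The function $\loc vk$ from the introduction is lower semicontinuous, hence measurable. It is subadditive in $v$, and
\begin{equation}\label{rules}
\loc{v\psi}k\le\loc vk\loc\psi k,\qquad
\loc vl(z)\le\loc vk(y)\quad\text{if }l\ge k\text{ and }B(z,2^{-l})\subseteq B(y,2^{-k}).
\end{equation}

\subsection{Nonlinear smoothing}

\begin{lemma}\label{smooth}
Let $Y\subseteq X$ be dense and $r>0$. Suppose that $u:Y\to\mathbb C$ and $\omega:Y\to[0,\infty)$ satisfy $|u(x)-u(y)|\le\omega(x)+\omega(y)$ whenever $x,y\in Y$ and $d(x,y)<6r$. Then there is $w:X\to\mathbb C$ such that, for every $x\in Y$,
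\[
\sup_{B(x,r)}|w-u(x)|\le6\,\omega(x)\qquad\text{and}\qquad r\Lip(w;B(x,r))\le12\,\omega(x).
\]
\end{lemma}

\begin{proof}
We may take $r=1$. It suffices to treat real $u$ and to obtain the constants $3$ and $6$. For $z\in X$ put
\[
f(z):=\inf_{y\in Y\cap B(z,1)}\bigl(u(y)+\omega(y)\bigr),\qquad\eta(z):=2\inf_{y\in Y\cap B(z,1)}\omega(y).
\]
If $x,y\in Y\cap B(z,1)$, then $u(y)+\omega(y)\ge u(x)-\omega(x)$. Hence
\begin{equation}\label{fu}
|f(z)-u(x)|\le\omega(x)\qquad\text{for }x\in Y\cap B(z,1).
\end{equation}
If $d(z,z')<4$, then \eqref{fu} and the hypothesis give $|f(z)-f(z')|\le2\omega(x)+2\omega(x')$ for all $x\in Y\cap B(z,1)$ and $x'\in Y\cap B(z',1)$. Therefore
\begin{equation}\label{ff}
|f(z)-f(z')|\le\eta(z)+\eta(z')\qquad\text{if }d(z,z')<4.
\end{equation}

A \emph{chain} is a finite sequence $z_0,\dots,z_n$, $n\ge0$, with $d(z_{i-1},z_i)<1$. Its length is $\sum_id(z_{i-1},z_i)$ and its cost is $\sum_i(\eta(z_{i-1})+\eta(z_i))\,d(z_{i-1},z_i)$. Let $\delta(z,z')\in[0,\infty]$ be the infimum of the costs of chains from $z$ to $z'$. We claim that
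\begin{equation}\label{chain}
|f(z)-f(z')|\le\eta(z)+\eta(z')+\delta(z,z')\qquad\text{for all }z,z'\in X.
\end{equation}
Cut a chain from $z$ to $z'$ into $m\ge0$ consecutive subchains with lengths in $[1,2)$, followed by one of length less than $1$. For $1\le l\le m$ let $y_l$ be a vertex of the $l$th subchain at which $\eta$ is least. That subchain costs at least $2\eta(y_l)$. Consecutive points of $z,y_1,\dots,y_m,z'$ are at distance less than $4$. By \eqref{ff}, $|f(z)-f(z')|\le\eta(z)+\eta(z')+2\sum_l\eta(y_l)$, which proves \eqref{chain}.

Define
\[
w(z):=\inf_{z'\in X}\bigl(f(z')+\eta(z')+\delta(z',z)\bigr).
\]
Taking $z'=z$ gives $w\le f+\eta$, and \eqref{chain} gives $w\ge f-\eta$. Since $\delta$ satisfies the triangle inequality,
\[
|w(z)-w(z')|\le\delta(z,z')\le(\eta(z)+\eta(z'))\,d(z,z')\qquad\text{if }d(z,z')<1.
\]
Now fix $x\in Y$. On $B(x,1)$ we have $\eta\le2\omega(x)$, so $|w-u(x)|\le3\omega(x)$ there by \eqref{fu}. For $z,z'\in B(x,1)$ we obtain $|w(z)-w(z')|\le4\omega(x)d(z,z')$ if $d(z,z')<1$. Otherwise $|w(z)-w(z')|\le6\omega(x)\le6\omega(x)d(z,z')$.
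\end{proof}

\subsection{The decomposition theorem}

\begin{theorem}\label{LP}
Let $(X,d,\mu)$ be a metric measure space.
\begin{enumerate}[(i)]
\item Let $\omega$ be a majorant of $u$ with $\sum_k\omega_k<\infty$ a.e. Then there are locally Lipschitz functions $v_k$, $k\ge0$, such that $u=\sum_kv_k$ and $\loc{v_k}k\le C_0(\Hh\omega)_k$ a.e., where $C_0$ is an absolute constant.
\item If $\loc{v_k}k\le h_k$ and $\sum_kh_k<\infty$ a.e., then $\Hh h$ is a majorant of $\sum_kv_k$.
\item Let $s,p,q$ be measurable exponents satisfying \eqref{range}, and let $A$ be $M^{s(\cdot)}_{p(\cdot),q(\cdot)}$ or $N^{s(\cdot)}_{p(\cdot),q(\cdot)}$. Then
\[
\|u\|_A\approx\inf\Bigl\{\bigl\|(\loc{v_k}k)_{k\ge0}\bigr\|_\E:\ u=\sum_{k\ge0}v_k\ \text{a.e.}\Bigr\},
\]
with constants depending only on $s^\pm$, $p^-$ and $q^-$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $Y$ be a set of full measure on which the majorant inequalities hold and $\sum_k\omega_k<\infty$. For $k\ge3$ let $w_k$ be given by Lemma~\ref{smooth} with $r=2^{-k}$ and $\omega=\omega_{k-3}$. Put $w_k:=0$ for $k\le2$, and $v_k:=w_k-w_{k-1}$.

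Let $x\in Y$ and $k\ge3$. On $B(x,2^{-k})$ we compare both $w_k$ and $w_{k-1}$ with the constant $u(x)$, using $|u(x)|\le\omega_0(x)$ when $k=3$. This gives
\[
\loc{v_k}k(x)\le18\bigl(\omega_{k-3}(x)+\omega_{\max\{k-4,0\}}(x)\bigr)\le C_0(\Hh\omega)_k(x).
\]
Moreover, $|w_k(x)-u(x)|\le6\omega_{k-3}(x)\to0$.

(ii) The sum is bounded in absolute value by $\sum_jh_j=(\Hh h)_0$. Let $d(x,y)<2^{-k}$. If $j\le k$, then $y\in B(x,2^{-j})$, and so $|v_j(x)-v_j(y)|\le2^{j-k}h_j(x)$. If $j>k$, then $|v_j(x)-v_j(y)|\le h_j(x)+h_j(y)$. Now sum over $j$.

(iii) Combine (i) and (ii) with Lemma~\ref{major} and \eqref{hardy}.
\end{proof}

Shifting the index in (iii), we get for each fixed $l\ge0$
\begin{equation}\label{synth}
\Bigl\|\sum_kv_k\Bigr\|_A\le C_l\bigl\|(\loc{v_k}{k+l})_k\bigr\|_\E.
\end{equation}

\subsection{Density and real interpolation}

\begin{theorem}\label{density}
Let $(X,d,\mu)$ be a metric measure space, and let $s,p,q$ be measurable exponents satisfying \eqref{range} and $q^+<\infty$. Then Lipschitz functions with bounded support are dense in $M^{s(\cdot)}_{p(\cdot),q(\cdot)}$ and in $N^{s(\cdot)}_{p(\cdot),q(\cdot)}$.
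\end{theorem}

\begin{proof}
By Lemma~\ref{lattice}(iii), the series in Theorem~\ref{LP} converges in $A$. It therefore suffices to approximate a function $v$ with $\loc vk\in L^{p(\cdot)}$. Fix $x_0\in X$ and put
\[
Z_n:=\{\loc v{k+2}>n\}\cup(X\setminus B(x_0,n)),\qquad\psi_n:=\min\{1,2^{k+2}d(\cdot,Z_n)\}.
\]
At each point where $\psi_n\ne0$ we have $\loc{v\psi_n}{k+2}\le2n$. Hence $v\psi_n$ is Lipschitz with bounded support.

If $\loc vk(x)<\infty$, then $Z_n$ misses $B(x,2^{-k-1})$ for large $n$ by \eqref{rules}, and then $\psi_n=1$ on $B(x,2^{-k-2})$. So $\loc{v-v\psi_n}{k+2}\to0$ a.e., and this sequence is dominated by $2\loc vk$. By \eqref{synth}, $v\psi_n\to v$ in $A$.
\end{proof}

\begin{theorem}\label{realmeas}
Let $(X,d,\mu)$ be a metric measure space, $p$ a measurable exponent with $0<p^-\le p^+<\infty$, and $\theta\in(0,1)$, $\tau\in(0,\infty]$. Then
\[
\bigl(L^{p(\cdot)},M^{1,p(\cdot)}\bigr)_{\theta,\tau}=N^\theta_{p(\cdot),\tau}.
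\]
More generally, let $s_1-s_0$ be a positive constant $\delta$. For $\nu=0,1$ let $Z_\nu$ be $M^{s_\nu(\cdot)}_{p(\cdot),q_\nu(\cdot)}$ or $N^{s_\nu(\cdot)}_{p(\cdot),q_\nu(\cdot)}$, with measurable exponents satisfying \eqref{range}. We also allow $Z_0=L^{p(\cdot)}$ with $s_0\equiv0$, and $Z_1=M^{1,p(\cdot)}$ with $s_1\equiv1$. Then $(Z_0,Z_1)_{\theta,\tau}=N^{s(\cdot)}_{p(\cdot),\tau}$, where $s:=s_0+\theta\delta$.
\end{theorem}

\begin{proof}
Each $Z_\nu$ has two properties:
\begin{enumerate}[(1)]
\item every $u\in Z_\nu$ has a majorant with $\sup_k\|2^{ks_\nu}\omega_k\|_{p(\cdot)}\le C\|u\|_{Z_\nu}$;
\item $\|v\|_{Z_\nu}\le C\|2^{ks_\nu}\loc vk\|_{p(\cdot)}$ for all $v$ and all $k\ge0$.
\end{enumerate}
For Besov and Triebel--Lizorkin spaces these follow from Lemma~\ref{major} and Theorem~\ref{LP}. For $L^{p(\cdot)}$ take $\omega_k=|u|$ in (1); property (2) is clear. For $M^{1,p(\cdot)}$ take $\omega_k=2^{-k}(g+|u|)$ in (1), where $g$ is a scalar $1$-gradient. Property (2) holds because $2^k\loc vk$ is a scalar $1$-gradient of $v$.

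Put $t_k:=2^{-k\delta}$ and let $u\in(Z_0,Z_1)_{\theta,\tau}$. For each $k\ge0$ choose a decomposition $u=u_0+u_1$ that is nearly optimal for $K(t_k,u)$. Let $\omega_k$ be the sum of the $k$th terms of the majorants of $u_0$ and $u_1$ given by (1). Then $\omega$ is a majorant of $u$, and $\|2^{ks}\omega_k\|_{p(\cdot)}\le Ct_k^{-\theta}K(t_k,u)$. By Lemma~\ref{major}, $u\in N^{s(\cdot)}_{p(\cdot),\tau}$, with the required bound.

Conversely, let $u\in N^{s(\cdot)}_{p(\cdot),\tau}$ and write $u=\sum_kv_k$ as in Theorem~\ref{LP}. By (2),
\[
t_k^{-\theta}J(t_k,v_k)\le C\|2^{ks}\loc{v_k}k\|_{p(\cdot)}.
\]
The right side has $\ell^\tau$ quasi-norm at most $C\|u\|_{N^{s(\cdot)}_{p(\cdot),\tau}}$. In particular $\|v_k\|_{Z_0}$ decays geometrically, so the series converges in $Z_0$. The $J$-method finishes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{realmeas} transfers first-order results to the Besov scale with no geometric input. For instance, an embedding of $M^{1,p(\cdot)}$ into a quasi-Banach function space $Z$ yields $N^\theta_{p(\cdot),\tau}\hookrightarrow(L^{p(\cdot)},Z)_{\theta,\tau}$.

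The theorem also applies in infinite dimensions. On an $\mathrm{RCD}(0,\infty)$ probability space, every $u\in W^{1,2}$ has a scalar $1$-gradient with $\|g\|_2\le C\|\nabla u\|_2$, where $C$ is absolute \cite{ABT}. The inclusion $M^{1,2}\subseteq W^{1,2}$ holds in general \cite{Sha}. Hence on such a space $N^\theta_{2,2}$ is the domain of $(I-\Delta)^{\theta/2}$, with constants depending only on $\theta$.
\end{remark}

\section{Interpolation of Variable Exponent Besov and Triebel--Lizorkin Spaces}\label{s:interp}

We now let all the exponents change. Throughout this section, $A_0$ and $A_1$ are two spaces of the same type. They have exponents $s_\nu,p_\nu,q_\nu$ satisfying \eqref{range}, and lattices $\E_\nu$, $\nu=0,1$. We assume one of the following:
\begin{enumerate}[(a)]
\item the six exponents are constant, and $(X,d,\mu)$ is arbitrary;
\item $s_\nu$, $1/p_\nu$ and $1/q_\nu$ are log-H\"older continuous, $\mu(X)<\infty$, and $\mu$ is lower Ahlfors $Q(\cdot)$-regular.
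\end{enumerate}
In case (b), constants may also depend on $b$, $Q^+$, $\mu(X)$ and the log-H\"older constants.

Fix $\theta\in(0,1)$, and let $A$ and $\E$ have the same type and the exponents
\[
s:=(1-\theta)s_0+\theta s_1,\qquad\frac1p:=\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad\frac1q:=\frac{1-\theta}{q_0}+\frac\theta{q_1}.
\]
If $h^\nu\ge0$ and $\|h^\nu\|_{\E_\nu}\le1$, we can average the two pairs given by Lemma~\ref{lattice}(i). We obtain a single positive admissible pair such that
\begin{equation}\label{onepair}
h^\nu_k\le C2^{-ks_\nu}P_k^{1/p_\nu}\Gamma_k^{1/q_\nu}\quad\text{a.e.},\qquad\nu=0,1.
\end{equation}
Consequently
\begin{equation}\label{holder}
\|(h^0)^{1-\theta}(h^1)^\theta\|_\E\le C\|h^0\|_{\E_0}^{1-\theta}\|h^1\|_{\E_1}^\theta.
\end{equation}

\subsection{A substitute for the vector-valued maximal inequality}
The difficulty is that $h^0_k$ and $h^1_k$ may be small at different points of a ball. For a doubling measure one finds a point at which both are bounded by their maximal functions. The next lemma finds such a point without doubling.

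\begin{lemma}\label{common}
Let $h^\nu\in\E_\nu$ be non-negative, and let $Y_0$ have full measure. There are sequences $a^\nu\ge h^\nu$ with $\|a^\nu\|_{\E_\nu}\le C\|h^\nu\|_{\E_\nu}$, and a set $Y\subseteq Y_0$ of full measure on which all $a_k^\nu$ are finite, with the following property. If $k\ge0$, $x,x'\in Y$ and $d(x,x')<2^{-k-2}$, then some $y\in Y\cap B(x,2^{-k-1})\cap B(x',2^{-k-1})$ satisfies
\[
h^\nu_k(y)\le\min\{a^\nu_k(x),a^\nu_k(x')\}\qquad\text{for both }\nu=0\text{ and }\nu=1.
\]
\end{lemma}

\begin{proof}
If $h^\nu=0$ a.e., we shrink $Y_0$ and take $a^\nu=h^\nu$ for that index. By homogeneity in each sequence, we may thus assume $\|h^\nu\|_{\E_\nu}\le1$ and aim at $\|a^\nu\|_{\E_\nu}\le C$. The condition $a^\nu\ge h^\nu$ is arranged at the end by adding $h^\nu$. Let $Y\subseteq Y_0$ be a set of full measure on which \eqref{onepair} holds and all $P_k$ are finite.

Put $r_k:=2^{-k-2}$. Put $T_k:=\infty$ in case (a) and $T_k:=2b^{-1}r_k^{-Q^+}$ in case (b). Since $\int P_k\,d\mu\le1$, every ball of radius $r_k$ contains a point of $Y$ at which $P_k\le T_k$. We claim that
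\begin{equation}\label{freeze}
h^\nu_k(y)\le C_12^{-ks_\nu(x)}P_k(y)^{1/p_\nu(x)}\Gamma_k(y)^{1/q_\nu(x)}
\quad\text{if }y\in Y,\ P_k(y)\le2T_k,\ d(x,y)<2r_k.
\end{equation}
In case (a) this is \eqref{onepair}. In case (b) the pair is positive and $\mu(X)<\infty$, so $|\log P_k(y)|$ and $|\log\Gamma_k(y)|$ are at most $C(k+1)$. The values of $s_\nu$, $1/p_\nu$ and $1/q_\nu$ at $x$ and $y$ differ by at most $C/(k+1)$. Hence \eqref{freeze} again follows from \eqref{onepair}.

Given $k,x,x'$ as in the statement, choose $x''\in Y\cap B(x,r_k)$ with $P_k(x'')\le T_k$. Let $y_0$ be one of $x,x',x''$ at which $P_k$ is least. Then
\begin{equation}\label{y0}
P_k(y_0)\le\min\{P_k(x),P_k(x'),T_k\},\qquad d(y_0,x)<r_k,\qquad d(y_0,x')<2r_k.
\end{equation}

\emph{Type $N$.} Here $\Gamma_k$ is constant. By \eqref{freeze} and \eqref{y0}, the choices $a^\nu_k:=C_12^{-ks_\nu}P_k^{1/p_\nu}\Gamma_k^{1/q_\nu}$ and $y:=y_0$ work.

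\emph{Type $M$.} Here $P_k=P$ for all $k$. For $m\in\mathbb Z$ put $F_m:=\{y\in Y:P(y)\le2^m\}$ and
\[
\gamma_{k,m}(z):=\begin{cases}
\inf\{\Gamma_k(y):y\in F_m\cap B(z,r_k)\}&\text{if }d(z,F_m)<r_k,\\
1&\text{if }r_k\le d(z,F_m)<2r_k,\\
0&\text{otherwise.}
\end{cases}
\]
This is a Borel function, since the infimum is upper semicontinuous on the open set where it is used.

Fix $z$ and $m$. The second case occurs for at most one $k$. Given finitely many $k$ in the first case, the balls $B(z,r_k)$ are nested, so they contain a common point $y\in F_m$; and $\sum_k\Gamma_k(y)\le1$. Therefore
\begin{equation}\label{packing}
\sum_{k\ge0}\gamma_{k,m}(z)\le2.
\end{equation}
Define
\[
a^\nu_k(z):=C_12^{-ks_\nu(z)}\sup\bigl\{2^{m/p_\nu(z)}(2\gamma_{k,m}(z))^{1/q_\nu(z)}:\ m\in\mathbb Z,\ 2^m<2P(z)\bigr\}.
\]
With $\kappa:=\min\{1,q_\nu^-\}$, inequality \eqref{packing} gives
\[
\bigl\|(2^{ks_\nu(z)}a^\nu_k(z))_k\bigr\|_{\ell^{q_\nu(z)}}^\kappa\le C\sum_{2^m<2P(z)}2^{m\kappa/p_\nu(z)}\le CP(z)^{\kappa/p_\nu(z)}.
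\]
Hence $\|a^\nu\|_{\E_\nu}\le C$, and $a^\nu_k$ is finite on $Y$.

It remains to find $y$. Choose $m$ with $2^{m-1}<P(y_0)\le2^m$. By \eqref{y0}, $2^m<2\min\{P(x),P(x'),T_k\}$. The set
\[
U:=F_m\cap\bigl(B(x,r_k)\cup B(x',r_k)\bigr)
\]
contains $y_0$. Since $\Gamma_k\ge2^{-k}/6$, there is $y\in U$ with $\Gamma_k(y)\le2\inf_U\Gamma_k$. This point is within distance less than $2r_k=2^{-k-1}$ of both $x$ and $x'$.

Let $z\in\{x,x'\}$. If $d(z,F_m)<r_k$, then $\Gamma_k(y)\le2\gamma_{k,m}(z)$ by the choice of $y$. Otherwise $\gamma_{k,m}(z)=1$ by \eqref{y0}, and the same inequality holds. Since $P(y)\le2^m<2T_k$, inequality \eqref{freeze} gives $h^\nu_k(y)\le a^\nu_k(z)$.
\end{proof}

\subsection{Merging and splitting majorants}

\begin{lemma}\label{merge}
Let $\varphi(t_0,t_1)$ be $\min\{t_0,t_1\}$ or $t_0^{1-\theta}t_1^\theta$, and let $h^\nu\in\E_\nu$ be non-negative. Suppose that, outside a null set, $|u|\le\varphi(h^0_0,h^1_0)$ and
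\[
|u(x)-u(y)|\le\varphi\bigl(h^0_k(x)+h^0_k(y),\,h^1_k(x)+h^1_k(y)\bigr)\qquad\text{whenever }d(x,y)<2^{-k},\ k\ge0.
\]
Then $u$ has a majorant of the form $\varphi(c^0,c^1)$, where $\|c^\nu\|_{\E_\nu}\le C\|h^\nu\|_{\E_\nu}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{common}, with $Y_0$ the set on which the hypotheses hold. For $x,x',y$ as in that lemma,
\[
|u(x)-u(x')|\le|u(x)-u(y)|+|u(y)-u(x')|\le2\varphi(a^0_k,a^1_k)(x)+2\varphi(a^0_k,a^1_k)(x').
\]
Take $c^\nu_k:=2a^\nu_{\max\{k-2,0\}}$. For $k<2$ the required inequalities follow from $|u|\le\varphi(a_0^0,a_0^1)$.
\end{proof}

\begin{lemma}\label{split}
Let $h^\nu\in\E_\nu$ be non-negative.
\begin{enumerate}[(i)]
\item If $h^0+h^1$ is a majorant of $u$, then $u=u_0+u_1$ with $\|u_\nu\|_{A_\nu}\le C\|h^\nu\|_{\E_\nu}$.
\item If $(h^0)^{1-\theta}(h^1)^\theta$ is a majorant of $u$, then there are functions $v_{k,j}$, $k\ge0$, $j\in\mathbb Z$, and sequences $c^\nu$ with $\|c^\nu\|_{\E_\nu}\le C\|h^\nu\|_{\E_\nu}$, such that a.e.
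\[
u=\sum_k\sum_jv_{k,j},\qquad\sum_j2^{j(\nu-\theta)}\loc{v_{k,j}}{k+5}\le c^\nu_k\quad(\nu=0,1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi(t_0,t_1)$ be $t_0+t_1$ in (i) and $t_0^{1-\theta}t_1^\theta$ in (ii). In both cases $\Hh\varphi(h^0,h^1)\le\varphi(\Hh h^0,\Hh h^1)$, in the second by H\"older's inequality. We apply Theorem~\ref{LP}(i) and replace $h^\nu$ by $C_0\Hh h^\nu$. Then $u=\sum_kv_k$ and $\loc{v_k}k\le\varphi(h^0_k,h^1_k)$ on a set $Y_0$ of full measure. Let $a^\nu$ and $Y$ be given by Lemma~\ref{common}.

Fix $k$, and write $v:=v_k$ and $\rho:=2^{-k-5}$. For $z\in X$ put
\[
\beta(z):=\loc v{k+2}(z),\qquad\alpha_\nu(z):=\inf_{Y\cap B(z,4\rho)}a^\nu_k.
\]
If $x,x'\in Y\cap B(z,4\rho)$, then $d(x,x')<2^{-k-2}$. The point $y$ from Lemma~\ref{common} satisfies $B(z,2^{-k-2})\subseteq B(y,2^{-k})$. Hence $\beta(z)\le\loc vk(y)\le\varphi(a^0_k(x),a^1_k(x'))$. Taking infima over $x$ and $x'$ separately, we obtain
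\begin{equation}\label{sep}
\beta\le\varphi(\alpha_0,\alpha_1)\qquad\text{on }X.
\end{equation}
We also note that
\begin{equation}\label{near}
\loc v{k+5}(x)\le\beta(z)\quad\text{and}\quad\alpha_\nu(z)\le a^\nu_k(x)\qquad\text{if }x\in Y\text{ and }d(x,z)<2\rho.
\end{equation}

(i) Put $Z:=\{\beta\le2\alpha_0\}$ and $\psi:=(1-d(\cdot,Z)/\rho)_+$. By \eqref{sep}, $\beta\le2\alpha_1$ outside $Z$. Let $x\in Y$. If $\psi$ does not vanish identically on $B(x,\rho)$, then $Z$ meets $B(x,2\rho)$. If $1-\psi$ does not, then $X\setminus Z$ meets $B(x,\rho)$. By \eqref{rules} and \eqref{near},
\[
\loc{v\psi}{k+5}\le4a^0_k\qquad\text{and}\qquad\loc{v(1-\psi)}{k+5}\le4a^1_k\qquad\text{on }Y.
\]
Sum over $k$ and apply \eqref{synth}.

(ii) For $j\in\mathbb Z$ put
\[
Z_j:=\{z:0<2^{j(1-\theta)}\beta(z)\le\alpha_1(z)\},\qquad\Psi_j:=(1-d(\cdot,Z_j)/\rho)_+,\qquad\psi_j:=\Psi_j-\Psi_{j+1}.
\]
The sets $Z_j$ decrease, so $0\le\psi_j\le1$ and $\loc{\psi_j}{k+5}\le3$. If $z\notin Z_{j+1}$, then either $\beta(z)=0$ or $\alpha_1(z)<2^{(j+1)(1-\theta)}\beta(z)$. In both cases \eqref{sep} gives $2^{-j\theta}\beta(z)\le2\alpha_0(z)$.

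Let $x\in Y$, and suppose that $\psi_j$ does not vanish identically on $B(x,\rho)$. Then both $Z_j$ and $X\setminus Z_{j+1}$ meet $B(x,2\rho)$. By \eqref{near},
\[
2^{j(\nu-\theta)}\loc v{k+5}(x)\le2a^\nu_k(x),\qquad\nu=0,1.
\]
The left sides form a geometric progression in $j$. Summing over all such $j$, we get
\[
\sum_j2^{j(\nu-\theta)}\loc{v\psi_j}{k+5}(x)\le Ca^\nu_k(x).
\]

Finally, let $x\in Y$ and $v(x)\ne0$. Then $\beta(x)>0$, so $\alpha_1(x)>0$ by \eqref{sep}. Thus $\Psi_j(x)=1$ for all sufficiently negative $j$. If $\Psi_j(x)>0$, then $2^{j(1-\theta)}|v(x)|\le a^1_k(x)<\infty$ by \eqref{near}. Thus $\Psi_j(x)=0$ for large $j$. Hence $v=\sum_jv\psi_j$ on $Y$, and we take $v_{k,j}:=v\psi_j$.
\end{proof}

\subsection{The interpolation theorem}

\begin{theorem}\label{main}
Let $A_0$ and $A_1$ be two Haj{\l}asz--Triebel--Lizorkin spaces or two Haj{\l}asz--Besov spaces, with exponents satisfying \eqref{range}. Assume \textup{(a)} or \textup{(b)}, and let $\theta\in(0,1)$. Then the following hold, with equivalence of quasi-norms.
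\begin{enumerate}[(i)]
\item For all $t>0$ and $u\in A_0+A_1$,
\[
K(t,u;A_0,A_1)\approx\inf\{K(t,\omega;\E_0,\E_1):\ \omega\text{ is a majorant of }u\}.
\]
Moreover, $(A_0,A_1)_{\theta,\tau}=\Maj\bigl((\E_0,\E_1)_{\theta,\tau}\bigr)$ for every $\tau\in(0,\infty]$.
\item If $p_\nu,q_\nu\ge1$ for $\nu=0,1$ and $q^+<\infty$, then $[A_0,A_1]_\theta=A$.
\end{enumerate}
In case \textup{(a)} the constants do not depend on $(X,d,\mu)$.
\end{theorem}

\begin{proof}
(i) A sum of majorants of $u_0$ and $u_1$ is a majorant of $u_0+u_1$. With Lemma~\ref{major}, this gives one inequality between the $K$-functionals. Lemma~\ref{split}(i) gives the other, and hence also the embedding $\Maj((\E_0,\E_1)_{\theta,\tau})\hookrightarrow(A_0,A_1)_{\theta,\tau}$.

For the reverse embedding, let $u\in(A_0,A_1)_{\theta,\tau}$ have quasi-norm at most $1$. Write $u=\sum_{j\in\mathbb Z}u_j$ with $u_j\in A_0\cap A_1$ and $\|(2^{-j\theta}J(2^j,u_j))_j\|_{\ell^\tau}\le C$. Apply Lemma~\ref{merge}, with $\varphi=\min$, to majorants of $u_j$ in $\E_0$ and in $\E_1$. It gives a single majorant $\omega^j$ of $u_j$ such that
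\[
J(2^j,\omega^j;\E_0,\E_1)\le CJ(2^j,u_j;A_0,A_1).
\]
By \eqref{triangle}, the series $\omega:=\sum_j\omega^j$ converges in $\E_0+\E_1$. By the $J$-method, its quasi-norm in $(\E_0,\E_1)_{\theta,\tau}$ is at most $C$. The series $\sum_ju_j$ converges absolutely a.e., so $\omega$ is a majorant of $u$.

(ii) By Lemmas~\ref{lattice}(ii) and~\ref{major}, the spaces $A_0$, $A_1$ and $A$ are normable. Let $\mathcal F$ be Calder\'on's space of analytic functions on the strip $0\le\operatorname{Re}z\le1$ for the couple $(A_0,A_1)$.

\emph{Step 1: $[A_0,A_1]_\theta\hookrightarrow A$.} The finite sums $F(z)=\sum_n\phi_n(z)u_n$, where $u_n\in A_0\cap A_1$ and $\phi_n(z)=e^{\delta_nz^2+\lambda_nz}$ with $\delta_n>0$ and $\lambda_n\in\mathbb R$, are dense in $\mathcal F$ \cite[Lemma 4.2.3]{BL}. Since $A$ is complete, it suffices to prove $\|F(\theta)\|_A\le C$ for such an $F$ with $\|F\|_{\mathcal F}\le1$.

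Fix $\nu$. Let $\sigma\in\E_\nu$ be a sum of majorants of the functions $u_n$, and choose $\varepsilon>0$ with $\varepsilon\|\sigma\|_{\E_\nu}\le1$. Partition $\mathbb R$ into countably many intervals $I_l$ on which each function $t\mapsto\phi_n(\nu+it)$ oscillates by at most $\varepsilon$. Pick $t_l\in I_l$ and add $\varepsilon\sigma$ to a nearly optimal majorant of $F(\nu+it_l)$. The result $\omega^{\nu,l}$ satisfies $\|\omega^{\nu,l}\|_{\E_\nu}\le C$. It is a majorant of $F(\nu+it)$ for every $t\in I_l$, and the exceptional set does not depend on $t$.

There are probability measures $\pi_0,\pi_1$ on $\mathbb R$, the normalized Poisson kernels of the strip, such that
\[
|f(\theta)|\le\Bigl(\int|f(it)|\,d\pi_0(t)\Bigr)^{1-\theta}\Bigl(\int|f(1+it)|\,d\pi_1(t)\Bigr)^\theta
\]
for every linear combination $f$ of the $\phi_n$ \cite[Lemma 4.3.2]{BL}. Put $h^\nu:=\sum_l\pi_\nu(I_l)\,\omega^{\nu,l}$. Then $\|h^\nu\|_{\E_\nu}\le C$ by Lemma~\ref{lattice}(ii). Apply the last display to $f(z)=F(z)(x)$ and to $f(z)=F(z)(x)-F(z)(y)$. This shows that $u=F(\theta)$ satisfies the hypotheses of Lemma~\ref{merge} with $\varphi=t_0^{1-\theta}t_1^\theta$. That lemma and \eqref{holder} give $\|F(\theta)\|_A\le C$.

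\emph{Step 2: the embedding is onto.} Let $\|u\|_A\le1$. By Lemmas~\ref{major} and~\ref{lattice}(i), $u$ has a majorant
\[
C2^{-ks}P_k^{1/p}\Gamma_k^{1/q}=(h^0_k)^{1-\theta}(h^1_k)^\theta,\qquad\text{where }h_k^\nu:=C2^{-ks_\nu}P_k^{1/p_\nu}\Gamma_k^{1/q_\nu}
\]
and $\|h^\nu\|_{\E_\nu}\le C$. Let $v_{k,j}$ and $c^\nu$ be given by Lemma~\ref{split}(ii). Each $v_{k,j}$ lies in $A_0\cap A_1$ by \eqref{synth}. For $n\ge1$ put
\[
F_n(z):=e^{(z-\theta)^2}\sum_{k\le n}\sum_{|j|\le n}2^{j(z-\theta)}v_{k,j}.
\]
By \eqref{synth}, $\|F_n(\nu+it)\|_{A_\nu}\le Ce^{-t^2}\|c^\nu\|_{\E_\nu}$. Hence $F_n(\theta)$ has norm at most $C$ in $[A_0,A_1]_\theta$, uniformly in $n$.

By H\"older's inequality,
\[
\sum_j\loc{v_{k,j}}{k+5}\le(c^0_k)^{1-\theta}(c^1_k)^\theta,
\]
and the right side belongs to $\E$ by \eqref{holder}. Since $q^+<\infty$, Lemma~\ref{lattice}(iii) and \eqref{synth} give $F_n(\theta)\to u$ in $A$. So the closure in $A$ of a ball of radius $C$ in $[A_0,A_1]_\theta$ contains the unit ball of $A$. By the iteration in the proof of the open mapping theorem, $A\hookrightarrow[A_0,A_1]_\theta$.
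\end{proof}

\begin{remark}
Part (i) turns each real interpolation formula for the lattices $\E_\nu$ into one for Haj{\l}asz spaces. For example, let the exponents be constant with $p_\nu,q_\nu\ge1$. The formulas in \cite[Section 1.18]{Tri} then give, on every metric measure space,
\[
\bigl(M^{s_0}_{p_0,q_0},M^{s_1}_{p_1,q_1}\bigr)_{\theta,p}=\begin{cases}N^s_{p,p}&\text{if }s_0\ne s_1,\\ M^s_{p,q}&\text{if }s_0=s_1\text{ and }q_0=q_1.\end{cases}
\]
\end{remark}

\section{Necessity of Nonlinearity and of the Geometric Conditions}\label{s:nec}

We close with two examples. The first explains why linear methods do not reach our results, and the second concerns hypothesis (b).

\subsection{Failure of linear methods}
For a doubling measure, discrete convolutions are linear operators satisfying \eqref{linear} below. Moreover, a characterization of $N^s_{2,2}$ by wavelets or by a linear square function would make that space isomorphic to a Hilbert space.

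\begin{example}
There is a compact metric measure space with $\mu(B(x,r))\ge r^2$ for all $x$ and all $r\in(0,1]$ on which the following hold.
\begin{enumerate}[(i)]
\item There are no linear operators $S_k:L^2\to M^{1,2}$, $k\ge0$, and no constant $C$ such that
\begin{equation}\label{linear}
\|S_ku\|_{M^{1,2}}\le C2^k\|u\|_2\qquad\text{and}\qquad\|u-S_ku\|_2\le C2^{-k}\|u\|_{M^{1,2}}.
\end{equation}
\item For no $s\in(0,1)$ is $N^s_{2,2}$ isomorphic to a Hilbert space.
\end{enumerate}
\end{example}

\begin{proof}
For $n\ge1$ let $X_n:=\{-1,1\}^n$, with $4^{-n}$ times the Hamming distance and with mass $4^{-n}$ at each point. Its diameter is at most $2^{-n}$, and its measure is $m_n:=2^{-n}$. Let $X_\infty$ be one point of mass zero. Let $X$ be the disjoint union of these sets, with $d(x,y):=2^{-\min\{n,l\}}$ for $x\in X_n$, $y\in X_l$ and $n\ne l$. This is a compact metric space. If $x\in X_n$ and $r\le2^{-n}$, then $\mu(B(x,r))\ge4^{-n}\ge r^2$. Otherwise $B(x,r)$ contains every $X_l$ with $2^{-l}<r$, and so it has measure at least $r$.

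Fix $n$. Put $f_j:=x_j\chi_{X_n}$ for $1\le j\le n$, and $f_\epsilon:=\sum_j\epsilon_jf_j$ for $\epsilon\in\{-1,1\}^n$. The function $4^n\chi_{X_n}$ is a scalar $1$-gradient of $f_\epsilon$. Hence
\begin{equation}\label{cube}
\|f_\epsilon\|_2=(nm_n)^{1/2}\qquad\text{and}\qquad\|f_\epsilon\|_{M^{1,2}}\le2\cdot4^nm_n^{1/2}.
\end{equation}
Let $\mathbb E$ denote the average over $\epsilon$.

(i) Pairing the points of $X_n$ that differ only in the $j$th coordinate gives
\[
\Bigl|\int vf_j\,d\mu\Bigr|\le4^{-n}m_n^{1/2}\|v\|_{M^{1,2}}\qquad\text{for all }v\in M^{1,2}.
\]
Assume \eqref{linear}, and choose $k$ with $2^k\approx4^nn^{-1/4}$. Then $|\int(S_kf_j)f_j\,d\mu|\le Cn^{-1/4}m_n$. By linearity, for large $n$,
\[
\Bigl|\mathbb E\int(f_\epsilon-S_kf_\epsilon)f_\epsilon\,d\mu\Bigr|=\Bigl|\sum_j\Bigl(m_n-\int(S_kf_j)f_j\,d\mu\Bigr)\Bigr|\ge\frac{nm_n}2.
\]
By \eqref{linear} and \eqref{cube}, the left side is at most $Cn^{3/4}m_n$. This is a contradiction.

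(ii) Put $L:=4^{ns}m_n^{1/2}$. The same pairing shows that every majorant of $f_j$ satisfies $\|\omega_{2n-1}\|_2\ge m_n^{1/2}$. Thus $\|f_j\|_{N^s_{2,2}}\ge cL$. By Theorem~\ref{realmeas} and \eqref{cube},
\[
\|f_\epsilon\|_{N^s_{2,2}}\le C\|f_\epsilon\|_2^{1-s}\|f_\epsilon\|_{M^{1,2}}^s\le Cn^{(1-s)/2}L.
\]
For an equivalent Hilbert norm we would have $\mathbb E\|f_\epsilon\|^2=\sum_j\|f_j\|^2$. This would give $n\le Cn^{1-s}$ for all $n$, which is false.
\end{proof}

\subsection{Necessity of the hypotheses for variable exponents}

\begin{example}
Theorem~\ref{main}(ii) fails in case \textup{(b)} if any one of the following conditions is omitted: log-H\"older continuity of the exponents, lower Ahlfors regularity of $\mu$, or finiteness of $\mu$.
\end{example}

\begin{proof}
Let $S:=[-1,1]^2$. We use spaces of type $M$ with
\[
\theta=\frac12,\qquad s_\nu=\frac34,\qquad q_\nu=2,\qquad\frac1{p_\nu}=\frac15+(-1)^\nu\frac\phi{30},\qquad|\phi|\le1.
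\]
Then $p=5$ and $4<p_\nu\le6$. The supremum of a vector gradient is a scalar gradient. We also use Morrey's inequality for Haj{\l}asz spaces \cite{AGH,ADGK}. Let $R$ be a rectangle with sides between $1/2$ and $2$, let $t\in\{4,6\}$, and let $g\in L^t(R)$ be a scalar $\frac34$-gradient of $u$. Then $u$ has a continuous representative on $R$, and
\begin{equation}\label{morrey}
|u(x)-u(y)|\le C\|g\|_{L^t(R)}|x-y|^{3/4-2/t}.
\end{equation}
A linear functional of norm at most $\Lambda$ on both $A_0$ and $A_1$ has norm at most $C\Lambda$ on $[A_0,A_1]_{1/2}$. In each case below, such a bound fails on $A=M^{3/4}_{5,2}$.

\emph{Discontinuous exponents.} Let $X=S$ with Lebesgue measure, and let $\phi=\operatorname{sgn}x_2$. Each $p_\nu$ equals $6$ on one of the half-squares bounded by the line $x_2=0$. By \eqref{morrey}, the functional $u\mapsto u(0,0)-u(r,0)$ has norm at most $Cr^{3/4-1/3}$ on both $A_0$ and $A_1$. It takes the value $1$ at $(1-|x|/r)_+$. By Theorem~\ref{LP}, this function has norm at most $Cr^{2/5-3/4}$ in $A$. The interpolation formula would give $1\le Cr^{1/15}$ for all small $r$, which is false.

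\emph{The two conditions on the measure.} Let $X=S\times\mathbb N\subseteq\mathbb R^3$ and $\phi=x_2$, so that the exponents are Lipschitz. On the $n$th sheet let $\mu=m_n\,dx$. If $m_n=2^{-n}$, the measure is finite but not lower Ahlfors regular. If $m_n=2^n$, it is lower Ahlfors regular but infinite. Put $L_nu:=u(0,0,n)-u(1,0,n)$. The function equal to $x_1$ on the $n$th sheet and to $0$ elsewhere has norm at most $Cm_n^{1/5}$ in $A$. Hence $L_n$ has norm at least $cm_n^{-1/5}$ on $A$.

Now let $\|u\|_{A_\nu}\le1$. On the $n$th sheet, $u$ has a scalar gradient $g=m_n^{-1/p_\nu}G$ with $\|G\|_{L^4(S)}\le C$. On one of the two half-squares, $m_n^{-1/p_\nu}=m_n^{-1/5}2^{-n|x_2|/30}$. For $0<\delta\le1/2$, join $(0,0)$ to $(1,0)$ through the points $(0,\pm\delta)$ and $(1,\pm\delta)$ of that half-square. Apply \eqref{morrey} with $t=4$ on the half-square for the two vertical steps, and on its part $|x_2|\ge\delta$ for the horizontal step. This gives
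\[
|L_nu|\le Cm_n^{-1/5}\bigl(\delta^{1/4}+2^{-n\delta/30}\bigr).
\]
With $\delta=n^{-1/2}$, the functional $L_n$ has norm $o(m_n^{-1/5})$ on both $A_0$ and $A_1$. Hence $[A_0,A_1]_{1/2}\ne A$.
\end{proof}

\end{document}
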